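\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

\title{Extending trading cycles to house allocation with indifferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under strict preferences, the Pareto efficient and group strategy-proof rules for allocating indivisible objects are the trading cycles rules. With indifferences the two properties are incompatible, and efficient strategy-proof extensions have been known only for special rules, such as serial dictatorships and top trading cycles from fixed endowments. We prove that every trading cycles rule extends to all weak preferences as a Pareto efficient and weakly group strategy-proof rule. We also determine when an efficient extension can resist coalitions with unaffected members, provided those members report truthfully the indifference class in which they end up. This is possible if and only if the rule never leaves three agents brokering three objects. The results cover all hierarchical exchange rules and give a polynomial-time extension of top trading cycles for school choice.
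\end{abstract}

\section{Introduction}\label{sec:intro}

Which rules allocate indivisible objects efficiently without inviting manipulation? When agents have unit demand and strict preferences, the answer is known. The top trading cycles (TTC) algorithm of \cite{SS74} lets agents exchange fixed endowments. The hierarchical exchange rules of \cite{Papai00} add inheritance: an agent may own several objects, and those he leaves behind pass to others in a way that depends on the matches already made. \cite{PU17} and \cite{Bade20} add brokers, who may trade an object away but may not simply take it. The resulting \textit{trading cycles} rules are all the Pareto efficient and group strategy-proof rules.

Much less is known when agents can be indifferent. Efficiency and group strategy-proofness are then incompatible \citep{Ehlers02}. Breaking ties in advance preserves strategy-proofness but loses efficiency. Particular rules have been extended with both properties intact: serial dictatorships \citep{Svensson94}, their bi-polar variants \citep{BDE05}, and TTC from fixed endowments, with or without newcomers \citep{AM11,JM12,Kawase26}. To our knowledge, it has remained open whether the rest of the class survives, even without brokers. The question matters in practice, because TTC with school priorities \citep{AS03} relies on inheritance.

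We show that the whole class survives. Every efficient and group strategy-proof rule for strict preferences extends to an efficient rule for weak preferences that is \textit{weakly group strategy-proof}, meaning that no coalition can make all its members strictly better off (Theorem~\ref{thm:all}). A designer who has chosen a rule under the assumption of strict preferences can therefore admit ties without changing any outcome at strict profiles.

Weak group strategy-proofness ignores coalitions in which some members lie only to help others. We therefore study a stronger property, \textit{classwise group strategy-proofness}. It also rules out such coalitions, as long as each unaffected member reports truthfully the indifference class of the object he obtains. Under strict preferences it is just group strategy-proofness. We show that a trading cycles rule has an efficient extension with this property if and only if it never enters a \textit{braid}, the exceptional ending in which three agents broker three objects (Theorem~\ref{thm:classwise}). This identifies exactly how efficient and classwise group strategy-proof rules can behave at strict profiles.

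The proofs are constructive. As in \cite{Kawase26}, an agent who trades is promised an indifference class, and ties are resolved by a common order on the objects. To handle inheritance, we also charge the agent for one object, his \textit{token}, and let control rights follow the tokens. Brokers are the main difficulty. Efficiency forces a brokered object to the end of the order, so the order must change during the algorithm. Our incentive argument, however, needs the outcome to be independent of the sequence in which cycles are cleared. We reconcile the two by ranking each object according to how late it \textit{could have been} brokered, over all sequences of trades consistent with the current tokens. Braids need a separate construction, based on a majority vote between two endowments.

Two applications follow. TTC with school priorities extends to students with arbitrary indifferences, in polynomial time (Proposition~\ref{prop:school}). For rules without braids, the construction also works under matroid constraints (Proposition~\ref{prop:matroid}).

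Section~\ref{sec:prelim} sets out the model and recalls trading cycles. Section~\ref{sec:main} states the theorems, Section~\ref{sec:algorithm} gives the algorithm, and Section~\ref{sec:other} gives the applications. Section~\ref{sec:conclusion} concludes. Proofs are in the appendix.

\paragraph{Related literature}

\cite{AM11} and \cite{JM12} give the first efficient and strategy-proof extensions of TTC to housing markets with indifferences, and the latter also allow unowned objects. \cite{AK12}, \cite{Plaxton13} and \cite{SabanS13} unify and analyze such algorithms, and \cite{Ahmad21} establishes weak group strategy-proofness for several of them. \cite{Ehlers14} and \cite{ST25} study TTC with fixed tie-breaking. \cite{DLP17} and \cite{KS26} treat the parallel question for stable matching.

The closest paper is \cite{Kawase26}. His top-class trading cycles mechanism is efficient and weakly group strategy-proof for fixed endowments under matroid constraints. We take from it the fixing of classes and the pointing rule, and our Lemma~\ref{lem:pivot} is a variant of his Lemmas 1--3. Without inheritance or brokers, our algorithm is his. What we add is arbitrary inheritance, brokers and braids, the stronger incentive property, and the exact condition for attaining it.

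Restrictions on unaffected agents are familiar from the theory of the core. \cite{Wako99} requires the unaffected members of a blocking coalition to keep their objects, and \cite{Zhang25} places a condition on their entire indifference classes. Definition~\ref{def:classwise} uses a condition of the latter kind for manipulating coalitions.

\section{Preliminaries}\label{sec:prelim}

\subsection{The house allocation model}

Let $I$ be a finite set of agents and $O$ a finite set of objects, with $|O|\ge |I|$. Each agent $i$ has a complete and transitive preference $\succsim_i$ over $O$, which is \textbf{strict} if it has no ties. We write $\I_i(o)$ for his indifference class containing $o$, and $\tp(i)$ for his best class. An \textbf{allocation} is an injection $\mu:I\to O$. It is \textbf{Pareto efficient} if no allocation is weakly better for every agent and strictly better for some agent.

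A \textbf{rule} assigns an allocation to every preference profile. A \textbf{strict rule} does so only for strict profiles. A rule $F$ \textbf{extends} a strict rule $f$ if the two agree at all strict profiles.

Let $\mu=F(\succsim_I)$ and $\mu'=F(\succsim'_T,\succsim_{I\setminus T})$. The coalition $T$ \textbf{manipulates} $F$ via $\succsim'_T$ if $\mu'(i)\succsim_i\mu(i)$ for all $i\in T$, with at least one strict preference. A member with $\mu'(i)\sim_i\mu(i)$ is \textbf{unaffected}. The rule is \textbf{group strategy-proof} if no manipulation exists, \textbf{weakly group strategy-proof} if every manipulation has an unaffected member, and \textbf{strategy-proof} if no single agent can manipulate. For strict rules, the same definitions apply with strict preferences and strict reports.

\subsection{Trading cycles}\label{sec:TC}

A \textbf{submatching} is a set of agent--object pairs in which no agent or object appears twice. We write $+$ for disjoint union.

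\begin{definition}\label{def:control}
A \textbf{control structure} specifies, at each submatching $\sigma$ that leaves some agent unmatched, a controller for each unmatched object. The controller is an unmatched agent who either \textbf{owns} or \textbf{brokers} the object. The following conditions hold.
\begin{itemize}
\item[(C1)] Either at most one object is brokered, or exactly three objects are unmatched and all three are brokered. A broker controls no other object. If only one agent is unmatched, he owns all unmatched objects.
\end{itemize}
Let $\sigma\subseteq\sigma'$, let $i$ own $h$ at $\sigma$, and let $i$ and $h$ be unmatched at $\sigma'$.
\begin{itemize}
\item[(C2)] Agent $i$ owns $h$ at $\sigma'$.
\item[(C3)] Suppose that $k$ brokers $b$ at $\sigma$ and that $k$ and $b$ are unmatched at $\sigma'$. Then at $\sigma'$ either $k$ brokers $b$ or $i$ owns $b$. Moreover, $k$ owns $h$ at $\sigma+(i,b)$.
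\end{itemize}
\end{definition}

For strict preferences, the \textbf{trading cycles algorithm} starts from the empty submatching. While there is an owner, each unmatched object points to its controller, and each unmatched agent points to his best unmatched object that he does not broker. One or more cycles are cleared by matching their agents to the objects they point to.

By (C1), the algorithm either matches everyone or reaches three agents $i,j,k$ who broker the last three objects $o_i,o_j,o_k$. A \textbf{rotation} is one of the two assignments of these objects in which nobody gets the object he brokers. The algorithm then ends with the \textbf{braid}. If the three agents have distinct favorites among the three objects, they get them. Otherwise, up to relabeling:
\begin{itemize}
\item[(B1)] If $j$ and $k$ rank $o_i$ first, the outcome is the rotation that $i$ prefers.
\item[(B2)] If $i$ and $j$ rank $o_i$ first and $k$ ranks $o_j$ first, the outcome is the rotation giving $o_i$ to $j$.
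\item[(B3)] If $i$ and $j$ rank $o_i$ first and $k$ ranks $o_k$ first, then $j$ gets $o_i$, agent $i$ gets the better of $o_j$ and $o_k$, and $k$ gets the other.
\end{itemize}

\begin{lemma}[\citealp{PU17}, Theorem 1]\label{lem:PU}
Every Pareto efficient and group strategy-proof strict rule is computed by the trading cycles algorithm for some control structure.\footnote{Conditions (C1)--(C3) are their requirements R1--R5 together with the case of R6 that concerns brokers. Their algorithm clears a particular nonempty set of cycles in each round; we show in Appendix~\ref{app:main} that the choice is immaterial. Cases (B1)--(B3) write out their procedure for three brokers. See also \cite{Bade20} and \cite{LV21}.}
\end{lemma}

Structures without brokers give the hierarchical exchange rules. A \textbf{trade} at $\sigma$ is a submatching $\{(i_1,x_1),\dots,(i_r,x_r)\}$ of unmatched agents and objects such that $i_{t+1}$ controls $x_t$ for every $t$, with $i_{r+1}=i_1$, and at least one $i_t$ is an owner. A submatching is \textbf{reachable from} $\sigma$ if it arises from $\sigma$ by zero or more successive trades, and \textbf{reachable} if it is reachable from $\emptyset$. A structure is \textbf{braid-free} if no reachable submatching has three brokers.

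\section{Extensions to weak preferences}\label{sec:main}

\subsection{Weak group strategy-proofness}

\begin{theorem}\label{thm:all}
Every Pareto efficient and group strategy-proof strict rule extends to a Pareto efficient and weakly group strategy-proof rule.
\end{theorem}

The word ``weakly'' cannot be removed, by the impossibility result of \cite{Ehlers02}. The next example shows the kind of manipulation responsible.

\begin{example}[An unaffected agent helps by hiding a tie]\label{ex:tie}
Consider three agents with the following preferences.
\[
\begin{array}{ccc}
\succsim_1&\succsim_2&\succsim_3\\\hline
a,b&a&b\\
c&c&c\\
&b&a
\end{array}
\]
Serial dictatorship in the order $1,2,3$ promises agent 1 the class $\{a,b\}$ and produces $(b,a,c)$. If agent 1 instead reports $a\succ b\succ c$, the outcome is $(a,c,b)$. He is unaffected and agent 3 gains.
\end{example}

\subsection{Classwise group strategy-proofness}

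In Example~\ref{ex:tie}, agent 1 misreports the very class in which he ends up. An unaffected agent could also try to help others by rearranging the rest of his ranking, for instance to change who inherits an object. The following property rules this out.

\begin{definition}\label{def:classwise}
A rule is \textbf{classwise group strategy-proof} if there is no manipulation $\succsim'_T$, with outcome $\mu'$, such that
\[
\I'_i(\mu'(i))=\I_i(\mu'(i))\quad\text{for every unaffected } i\in T,
\]
where $\I'_i$ denotes indifference classes under the report $\succsim'_i$.
\end{definition}

Members who gain may report anything, so the property implies weak group strategy-proofness. The displayed condition holds automatically for truthful members. It also holds whenever preferences and reports are strict, so on that domain the property is group strategy-proofness.

\begin{theorem}\label{thm:classwise}
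The strict rule computed by a control structure has a Pareto efficient and classwise group strategy-proof extension if and only if the structure is braid-free. Hence the restrictions to strict profiles of the Pareto efficient and classwise group strategy-proof rules are exactly the strict rules computed by braid-free structures.
\end{theorem}

Every hierarchical exchange rule is braid-free. So is every trading cycles rule when $|O|>|I|$, since a braid leaves equally many agents and objects.

\section{Constructing the extension}\label{sec:algorithm}

Fix a control structure. A \textbf{state} $s$ consists of a submatching $\nu$ and a set $E_i\subseteq O$, the \textbf{fixed class}, for each agent $i$ matched in $\nu$. We require that the objects matched in $\nu$ can be distributed among these agents so that each receives an object in his class. The object $\nu(i)$ is only $i$'s \textbf{token}, and it need not belong to $E_i$. Objects unmatched in $\nu$ are \textbf{free}.

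An object is \textbf{attainable} at $s$ if the matched agents can receive distinct objects from their classes without using it. For $D\subseteq O$, let $N_s(D)$ be the set of free objects that can pay for a promise of $D$. That is, $x\in N_s(D)$ if the non-free objects and $x$ can be distributed among the matched agents and one more agent, with the former receiving objects in their classes and the latter an object in $D$. The set $D$ contains an attainable object if and only if $N_s(D)\ne\emptyset$ (Lemma~\ref{lem:pivot}).

It remains to decide which object of $N_s(D)$ an agent points to. A fixed order does not work.

\begin{example}[A brokered object must come last]\label{ex:broker}
Agent 1 brokers $a$, agent 2 owns $b$, and agent 3 owns $c$.
\[
\begin{array}{ccc}
\succsim_1&\succsim_2&\succsim_3\\\hline
a&a,c&b\\
b&b&c\\
c&&a
\end{array}
\]
The broker points to $b$. If ties are resolved in the order $a,b,c$, agent 2 points to $a$, and the two trade. The outcome $(b,a,c)$ is Pareto dominated by $(a,c,b)$. The broker gave up $a$ although agent 2 did not need it. If $a$ comes last, agent 2 points to $c$ and trades with agent 3, and everyone gets a top object.
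\end{example}

Nor can the object return to its old position when it ceases to be brokered, since that could redirect an agent who was about to trade. For a reachable $\nu$ and a free object $x$, define
\[
\lambda_\nu(x)=\max\{\,|\sigma|+1:\ \sigma\subseteq\nu \text{ is reachable and } x \text{ is brokered at }\sigma\,\},
\]
with $\lambda_\nu(x)=0$ if there is no such $\sigma$. The \textbf{order at $\nu$} lists the free objects by increasing $\lambda_\nu$, with ties broken by a fixed order on $O$. It depends only on $\nu$. If exactly one object is brokered at $\nu$, that object comes last.

\begin{center}
\textbf{Class Trading Cycles}
\end{center}

Start from the empty state. As long as there is an owner at the current submatching $\nu$, perform a step with three stages.
\begin{itemize}
\item \textbf{Claiming}: A class $E$ is \textbf{eligible} for an unmatched agent who is not a broker if $N_s(E)\neq\emptyset$. It is eligible for the broker of $b$ if $N_s(E)\not\subseteq\{b\}$. Each unmatched agent claims his best eligible indifference class.
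\item \textbf{Pointing}: An agent who claims $E$ points to the first object of $N_s(E)$ in the order at $\nu$. Each free object points to its controller.
\item \textbf{Trading}: Choose a cycle. For each of its agents, fix the class he claims, and add the object he points to as his token.
\end{itemize}
The state at which the steps stop is \textbf{terminal}. If all agents are matched there, select an allocation that respects the fixed classes, by a fixed method. Otherwise three brokers remain, and we finish in one of two ways.
\begin{itemize}
\item If all fixed classes are singletons, apply the rule $G$ of Lemma~\ref{lem:braid} to the three brokers and the three free objects.
\item If not, take the three brokers in a fixed order, fix for each his best class containing an attainable object, and select an allocation that respects all classes.
\end{itemize}

\begin{lemma}\label{lem:braid}
The braid has a Pareto efficient and weakly group strategy-proof extension $G$.
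\end{lemma}

Appendix~\ref{app:braid} constructs $G$. In its main case, the agents vote between the two rotations and then trade from the winning one. That construction uses the algorithm only for structures without brokers, where $G$ is never called.

\begin{proposition}\label{prop:main}
For every control structure, the outcome of class trading cycles does not depend on which cycles are chosen. The resulting rule extends the trading cycles rule and is Pareto efficient and weakly group strategy-proof. Each agent weakly prefers his assignment to every object he owns at some step. If the structure is braid-free, the rule is classwise group strategy-proof.
\end{proposition}

\section{Other allocation problems}\label{sec:other}

\subsection{School choice}

Each school $c$ has a capacity $q_c$ and a strict priority order over students. Students have weak preferences over the schools and an outside option. For strict preferences, the TTC rule of \cite{AS03} lets each student point to his best option with room left, and each school to its remaining student of highest priority. Cycles are cleared repeatedly, and a student who points to his outside option leaves with it.

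\begin{proposition}\label{prop:school}
School choice TTC has an extension to weak student preferences that is individually rational, Pareto efficient, classwise group strategy-proof, and computable in polynomial time. A student among the $q_c$ of highest priority at $c$ weakly prefers his assignment to $c$.
\end{proposition}

\subsection{Matroid constraints}\label{sec:matroid}

Let $M$ be a matroid on a finite set $X$ of objects, and let $O\subseteq X$ be a base with $|O|\ge|I|$. Agents have weak preferences over $X$, and an allocation is feasible if its objects form an independent set. Control rights and tokens refer to $O$. Appendix~\ref{app:pivot} defines states, attainability and $N_s$ in this setting.

\begin{proposition}\label{prop:matroid}
Under a matroid constraint, class trading cycles for any braid-free structure on $O$ is Pareto efficient and classwise group strategy-proof. Each agent weakly prefers his assignment to every object he owns at some step.
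\end{proposition}

The mechanism of \cite{Kawase26} is the case in which each agent owns one object of $O$ and ranks last all objects outside his own admissible set. So Proposition~\ref{prop:matroid} extends his welfare and incentive guarantees to inheritance and brokers, and strengthens the incentive guarantee for his own mechanism.

\section{Conclusion}\label{sec:conclusion}

Indifferences do not narrow the choice among efficient and group strategy-proof rules for strict preferences. Every such rule extends with efficiency and weak group strategy-proofness. It extends with efficiency and classwise group strategy-proofness exactly when it avoids braids.

Three questions remain. We construct one family of extensions and do not describe all of them. We do not know whether every efficient strict rule that is merely strategy-proof has an efficient and strategy-proof extension. Finally, our order on objects is fixed when there are no brokers, but we have not studied the complexity of computing it in general.

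\appendix
\section*{Appendix}

\section{Fixing one class}\label{app:pivot}

We work with the matroid $M$ of Section~\ref{sec:matroid}. The main model is the case in which $X=O$ and all sets are independent. Given the fixed classes of $s$, let $\B_s$ be the family of sets that become bases of $M$ when one new object is added for each matched agent, taken from his class. Let $B$ be the set of free objects. The requirement on a state is that $B\in\B_s$. An object is attainable if it belongs to a member of $\B_s$. Finally, $x\in N_s(D)$ if $x\in B$ and $B-x+o\in\B_s$ for some $o\in D\setminus(B-x)$. In the main model these definitions agree with Section~\ref{sec:algorithm}.

\begin{lemma}\label{lem:pivot}
A set $D$ contains an attainable object if and only if $N_s(D)\ne\emptyset$. Let $y\in N_s(E)$, and obtain $s'$ from $s$ by giving an unmatched agent the class $E$ and the token $y$. Then $s'$ is a state, and for every $D$:
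\begin{enumerate}
\item[(a)] if $y\notin N_s(D)$, then $N_{s'}(D)=N_s(D)$;
\item[(b)] if $N_s(E)=\{y\}$, then $N_{s'}(D)=N_s(D)\setminus\{y\}$;
\item[(c)] if, in some linear order, $y$ is first in $N_s(E)$ and $x\neq y$ is first in $N_s(D)$, then $x$ is first in $N_{s'}(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard construction, principal extension followed by contraction of the new element \citep[Chapter 7]{Oxley11}. If a matroid has rank function $r$ and $E$ contains a nonloop, then the sets $A$ such that $A+e$ is a base for some $e\in E\setminus A$ are the bases of a matroid with rank function
\[
r'(A)=\min\{r(A),\ r(A\cup E)-1\}.
\]
Applying this once for each matched agent shows that $\B_s$ is the base family of a matroid $M_s$. Its nonloops are the attainable objects, and $N_s(D)$ is the smallest subset of the base $B$ that spans $D$. This gives the first assertion.

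Let $r$ and $\cl$ refer to $M_s$. Choose $e\in E$ outside $\cl(B-y)$. Then $B-y+e$ is a base of $M_s$, so $s'$ is a state. By the rank formula, a set $A\subseteq B-y$ spans $D$ in $M_{s'}$ if and only if
\[
r(A\cup D)=|A|\quad\text{or}\quad r(A\cup D\cup E)=|A|+1.
\]
The set $(N_s(D)\cup N_s(E))-y$ satisfies the second equality. Now take $A=N_{s'}(D)$. Either equality gives $D\subseteq\cl(A+e)\subseteq\cl(A\cup N_s(E))$. Hence
\begin{equation}\label{eq:sandwich}
N_s(D)\setminus N_s(E)\ \subseteq\ N_{s'}(D)\ \subseteq\ (N_s(D)\cup N_s(E))-y,
\end{equation}
which proves (b).

Suppose $y\notin N_s(D)$. Then $N_s(D)$ satisfies the first equality, so $A\subseteq N_s(D)$. If some $d\in D$ were outside $\cl(A)$, the exchange property would give $e\in\cl(A+d)\subseteq\cl(B-y)$, which is false. So $N_s(D)\subseteq A$, proving (a).

In (c), we may assume by (a) that $y\in N_s(D)$. Then $x$ precedes $y$, and hence precedes all of $N_s(E)$. The conclusion follows from \eqref{eq:sandwich}.
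\end{proof}

\section{The order on objects}\label{app:order}

This section concerns control structures only. We often use the fact that a trade containing an object contains its controller. We also use Newman's lemma \citep{Newman42}: if a process always terminates, and the results of any two moves from the same position can be continued to a common position, then all maximal runs from a given position end at the same position.

\begin{lemma}\label{lem:two}
Let $H$ and $K$ be distinct trades at $\rho$ whose union is a submatching. They are disjoint, and one of the following holds.
\begin{enumerate}
\item[(i)] The objects of $K$ are controlled at $\rho+H$ exactly as at $\rho$.
\item[(ii)] $K=\{(i,b),(k,h)\}$, where at $\rho$ agent $i$ owns $h$ and agent $k$ brokers $b$. Agent $i$ owns $b$ at $\rho+H$, and $k$ owns $h$ at $\rho+H+(i,b)$.
\end{enumerate}
In both cases $\rho+H+K$ is reachable from $\rho+H$.
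\end{lemma}

\begin{proof}
If the trades share a pair, they share the controller of its object and therefore the next pair. Continuing around the cycle gives $H=K$. So they are disjoint. By (C2), the owned objects of $K$ keep their owners. If (i) fails, then $K$ contains a brokered object $b$ whose broker $k$ does not broker it at $\rho+H$. By (C3), every owner in $K$ owns $b$ at $\rho+H$. So $K$ has only one owner, and (ii) follows from (C3) and (C2). In that case $\{(i,b)\}$ and $\{(k,h)\}$ are successive trades.
\end{proof}

\begin{lemma}\label{lem:reach}
If $\rho\subseteq\tau$ and both are reachable, then $\tau$ is reachable from $\rho$.
\end{lemma}

\begin{proof}
Allow only trades contained in $\tau$. By Lemma~\ref{lem:two} and Newman's lemma, all maximal sequences of such trades from $\emptyset$ have the same end. One of them ends at $\tau$, and one passes through $\rho$.
\end{proof}

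The next lemma is the key property of our order. An owned object that is ready to be traded does not change its value of $\lambda$.

\begin{lemma}\label{lem:level}
Let $\nu\subseteq\tau$ be reachable, and let $C$ be a trade at $\nu$ such that $\tau\cup C$ is a submatching. Let $x$ be an object of $C$ that is owned at $\nu$ and free at $\tau$. Then $\lambda_\tau(x)=\lambda_\nu(x)$. Consequently, every object that is free at $\tau$ and follows $x$ in the order at $\nu$ also follows $x$ in the order at $\tau$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, since $\lambda_\tau(y)\ge\lambda_\nu(y)$ for every $y$. For the first, let $\sigma\subseteq\tau$ be reachable with $x$ brokered at $\sigma$. We show that $\sigma\subseteq\nu$.

Extend $\tau\cup C$ to an allocation $\mu$. Suppose $x$ is owned at some $\rho\subseteq\mu$. The \textit{chain} of $x$ at $\rho$ goes from $x$ to its controller, then to that agent's object under $\mu$, then to that object's controller, and so on. It ends in a cycle. A broker can be entered only from the object he brokers, and $\mu$ gives that object to the preceding agent on the chain. So the cycle is not a broker alone, and it is a trade at $\rho$. Denote it by $K_\rho$. In particular, $K_\nu=C$.

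\begin{claim}\label{claim:chain}
Let $x$ be owned at $\rho$, let $\eta\subseteq\mu$ be reachable from $\rho$, and suppose $K_\rho\not\subseteq\eta$. Then $x$ is unmatched and owned at $\eta$, and $K_\eta\subseteq K_\rho$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:chain}]
We use induction on the number of trades from $\rho$ to $\eta$, the case of no trades being trivial. Let $H$ be the first trade. If $H$ contained an agent or object of the chain, the chain would end in $H$, giving $K_\rho=H\subseteq\eta$. So it contains none. If the chain is controlled at $\rho+H$ exactly as at $\rho$, the induction hypothesis applies.

Otherwise, by (C2), the chain contains a brokered object $b$ whose broker $k$ loses it. By (C3), every owner on the chain owns $b$ at $\rho+H$. So there is only one such owner $i$, and the chain at $\rho$ is
\[
x\to i\to b\to k\to h\to i,
\]
possibly with $h=x$. Thus $K_\rho=\{(i,b),(k,h)\}$.

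From $\rho+H$ on, $i$ owns $x$, $b$ and $h$ until he is matched. Any trade within $\mu$ that involves $i$, $k$, $x$, $b$ or $h$ then contains $i$, and so equals $\{(i,b)\}$. Until that trade is made, the chain of $x$ ends in it. Afterwards, $k$ owns $x$ and $h$ by (C3) and (C2). The chain of $x$ then ends in $\{(k,h)\}$, which is the only trade within $\mu$ involving $k$, $x$ or $h$. It has not been made at $\eta$, because $K_\rho\not\subseteq\eta$.
\end{proof}

Let $\rho$ be a maximal reachable subset of $\sigma\cap\nu$. By Lemma~\ref{lem:reach}, both $\sigma$ and $\nu$ are reachable from $\rho$.

Suppose that $x$ is owned at $\rho$. Since $x$ is brokered at $\sigma$, Claim~\ref{claim:chain} gives $K_\rho\subseteq\sigma$. By maximality of $\rho$, we have $K_\rho\not\subseteq\nu$. The claim then gives $C=K_\nu\subseteq K_\rho\subseteq\sigma$. This is impossible, because $x$ is unmatched at $\sigma$.

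So some agent $k$ brokers $x$ at $\rho$. Suppose $\sigma\ne\rho$, and let $H$ be the first trade on the way from $\rho$ to $\sigma$. It does not contain $x$, so it does not contain $k$, and by (C1) all its agents are owners. By maximality, $H\not\subseteq\nu$. By Lemma~\ref{lem:two}, $H$ therefore remains a trade all along the way from $\rho$ to $\nu$.

Take an agent $i$ of $H$. On the way from $\rho$ to $\nu$, consider the first submatching at which $k$ does not broker $x$. The trade leading to it does not contain $x$, so $k$ is still unmatched. By (C3), $i$ owns $x$ there, and by (C2) he owns $x$ at $\nu$. Hence $i$ belongs to $C$. Now $C$ and $H$ are trades at $\nu$ within $\mu$ that share an agent, so $C=H$. But $x$ belongs to $C$ and not to $H$. This contradiction shows that $\sigma=\rho\subseteq\nu$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{app:main}

(\textbf{Feasibility and efficiency}) Every unmatched agent has an eligible class, because $N_s(\{x\})=\{x\}$ for every free $x$. A broker never points to the object he brokers, since it comes last. So whenever there is an owner there is a cycle, and every cycle defines a trade.

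Consider a cycle at $s$, and write $E_i$ for the claims. If the cycle contains the broker of $b$, it contains an agent $j$ who points to $b$. Since $b$ comes last, $N_s(E_j)=\{b\}$. Fix the classes one at a time, beginning with $j$ if he exists. By Lemma~\ref{lem:pivot}(c), each agent's token remains the first object of $N(E_i)$, in the order at $s$, until his turn. So clearing the cycle produces a state.

At his turn, no class that an agent prefers to his claim contains an attainable object. For an owner, this follows from Lemma~\ref{lem:pivot}(a). For the broker, it follows from (b) applied to $j$, and then from (a). Thus the matched agents can be listed so that each receives his best class containing an object attainable given the earlier classes.

Let $\mu'$ be weakly better than the outcome for every agent. By induction along the list, $\mu'(i)$ is attainable at $i$'s turn, and hence lies in $E_i$. This proves efficiency if everyone is matched, or if the three brokers extend the list. If $G$ is used, then $\mu'$ agrees with the outcome on the matched agents, and efficiency follows from that of $G$.

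By (C2), an owned object stays free and keeps its owner until the owner is matched. So his fixed class is at least as good as that object.

\medskip
(\textbf{Independence of the choice of cycles}) Let $C$ and $C'$ be distinct cycles at a state $s$ with submatching $\nu$. They are disjoint. Let $s'$ be the state after clearing $C'$. We show that from $s'$ the agents of $C$ can be matched with the same classes and tokens as at $s$.

Let $i\in C$ claim $E_i$ and point to $x_i$ at $s$. Apply Lemma~\ref{lem:pivot} to the agents of $C'$ one at a time. By (c), $x_i$ is first in $N_{s'}(E_i)$ in the order at $\nu$. By (a), $N_{s'}(D)=N_s(D)$ whenever $N_s(D)=\emptyset$. If $C$ contains the brokered object $b$, the same holds whenever $N_s(D)=\{b\}$.

If $x_i$ is owned at $\nu$, Lemma~\ref{lem:level} shows that it is also first in $N_{s'}(E_i)$ in the order at $\nu+C'$. If $x_i=b$, then $N_{s'}(E_i)=\{b\}$. Therefore, in case (i) of Lemma~\ref{lem:two}, every agent of $C$ makes the same claim and points to the same object at $s'$. So $C$ is still a cycle.

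In case (ii), $C=\{(i,b),(k,h)\}$. At $s'$, agent $i$ owns $b$, claims $E_i$ and points to $b$. Clear this one-agent cycle. Now $k$ owns $h$. By Lemma~\ref{lem:pivot}(b), the classes that $k$ prefers to $E_k$ contain no attainable object, and $h$ is still first in $N(E_k)$ in the order at $\nu$. Lemma~\ref{lem:level}, with $\tau=\nu+C'+(i,b)$, shows that it is first in the current order too. So $k$ claims $E_k$ and forms a cycle with $h$.

The same argument applies with $C$ and $C'$ exchanged, and it leads to the same state. By Newman's lemma, the terminal state is unique.

\medskip
(\textbf{Extension}) At a strict profile, all classes are singletons and each agent's class consists of his token. The attainable objects are then the free ones, and agents point as in the trading cycles algorithm. A round that clears several cycles can be replaced by clearing them one by one, beginning with the broker's cycle, because cycles of owners persist. Since $G$ extends the braid, the outcomes agree.

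\medskip
(\textbf{Individual incentives}) We use the following claim.

\begin{claim}\label{claim:defer}
Fix the reports of all agents other than $i$, and suppose that $i$ is matched at the terminal state for some report.
\begin{enumerate}
\item[(a)] Whatever his true preference, $i$ cannot gain by misreporting.
\item[(b)] If one report gives $i$ the fixed class $E$, then every report whose top class is $E$ gives the same terminal state.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:defer}]
Clear cycles that do not contain $i$ until none is left, reaching a state $s^i$. These cycles do not depend on $i$'s report. Since the terminal state is unique, we may run the algorithm through $s^i$ for every report. By hypothesis $s^i$ is not terminal, so it has a cycle, and that cycle contains $i$. Thus $i$'s fixed class is always the class he claims at $s^i$.

In (b), $E$ is eligible at $s^i$, so $i$ claims it under both reports. The same cycle is cleared, and his report plays no further role.

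For (a), let $o$ be the object that $i$ finally receives under some report. The final allocation respects all fixed classes, so $o$ is attainable at $s^i$. If $i$ brokers $b$, his cycle contains an agent $j$ with $N_{s^i}(E_j)=\{b\}$. The object $o$ remains attainable when $E_j$ is fixed, so $N_{s^i}(\{o\})\not\subseteq\{b\}$ by Lemma~\ref{lem:pivot}(b). In either case the true class of $o$ is eligible for $i$ at $s^i$. His truthful claim is therefore at least as good as $o$.
\end{proof}

(\textbf{Group incentives}) As in \cite{Roth82} and \cite{Bird84}, we compare the truthful run with the manipulated one. Suppose that $T$ manipulates, changing the profile from $\succsim_I$ to $\succsim'_I$ and the outcome from $\mu$ to $\mu'$. Call the members who are strictly better off \textit{gainers}. Assume either that all members are gainers, or that the structure is braid-free and the condition of Definition~\ref{def:classwise} holds.

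In the second case, each unaffected member $i$ has the fixed class $\I_i(\mu(i))$ at both profiles. By Claim~\ref{claim:defer}(b), moving this class to the top of his report does not change the terminal state. Doing so for one member at a time, we may assume that every unaffected member ranks this class first in $\succsim'_I$.

Let $s_0,\dots,s_r$ be a run under $\succsim_I$. We show by induction that $s_0,\dots,s_t$ is also the beginning of a run under $\succsim'_I$, and that no gainer is matched at $s_t$. This is trivial for $t=0$. Suppose it holds for some $t<r$, and let $C$ be the cycle cleared at $s_t$ in the truthful run.

Every agent of $C$ who is not a gainer makes the same claim at $s_t$ under both profiles. This is clear for nonmembers. An unaffected member truthfully claims $\I_i(\mu(i))$, so that class is eligible, and it is his top class in $\succsim'_I$.

No owner $i$ in $C$ is a gainer, because $\mu'(i)$ is attainable at $s_t$ and he truthfully claims his best class containing an attainable object. Suppose that $C$ contains the broker $k$ and that he is a gainer. At the profile $(\succsim_k,\succsim'_{I\setminus\{k\}})$, the algorithm can reach $s_t$ and then clear $C$. This gives $k$ the class $\I_k(\mu(k))$. By reporting $\succsim'_k$ he would get the better object $\mu'(k)$, contradicting Claim~\ref{claim:defer}(a). So $C$ contains no gainer, and it is a cycle with the same claims under $\succsim'_I$. This completes the induction.

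There is no owner at $s_r$, so $s_r$ is terminal under both profiles. Some gainer is unmatched there. Hence three brokers remain, and we are in the first case, with $T$ a subset of these three. The state $s_r$ determines which of the two endings is used. The rule $G$ is weakly group strategy-proof. In the other ending, the first member of $T$ in the fixed order faces the same attainable objects at both profiles, so he cannot gain. Either way we have a contradiction. \qed

\section{Proof of Lemma~\ref{lem:braid}}\label{app:braid}

There are three agents, and agent $i$ brokers $o_i$. For a rotation $\pi$, let $F^\pi$ be class trading cycles in the housing market where each $i$ owns $\pi(i)$.\footnote{To specify control at all submatchings, let an object whose initial owner is matched belong to the unmatched agent of lowest index.} This structure has no brokers. So Appendix~\ref{app:main} shows that $F^\pi$ is efficient, strategy-proof, and individually rational with respect to $\pi$. We need one more fact.

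\begin{claim}\label{claim:offer}
If $l\neq m$ and $\pi(l)\in\tp(m)\subseteq\{\pi(l),\pi(m)\}$, then $l$ weakly prefers his assignment under $F^\pi$ to $\pi(m)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:offer}]
Consider the state $s^l$ from the proof of Claim~\ref{claim:defer}. The object $\pi(l)$ is free up to that state. If $m$ is unmatched, then $\pi(m)$ is free as well. If $m$ is matched, his fixed class is $\tp(m)$. In a distribution of the non-free objects he must hold $\pi(m)$, and he can move to $\pi(l)$. So $\pi(m)$ is attainable at $s^l$ in both cases.
\end{proof}

(\textbf{The rule}) Call an agent \textit{flexible} if both objects that he does not broker are top objects for him. Each agent \textit{votes} for the rotation he prefers, and for a fixed one if he is indifferent. Define $G$ as follows, breaking any remaining ties in a fixed way.
\begin{enumerate}
\item If nobody is flexible, use $F^\pi$, where $\pi$ wins the majority vote.
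\item If at least two agents are flexible, give everyone a top object. This is possible because two flexible agents can share any two objects.
\item If only $k$ is flexible and $o_k\notin\tp(k)$, use serial dictatorship with classes, with $k$ first and the others in a fixed order.
\item If only $k$ is flexible and he is indifferent among all three objects, give both other agents top objects unless they have the same unique top object. In that event, give it to the one who does not broker it, or to a fixed one if $k$ brokers it. The other agent takes a best remaining object.
\end{enumerate}
The rule is efficient in every case, and flexible agents always get top objects.

\medskip
(\textbf{Extension}) At a strict profile nobody is flexible. If the favorites are distinct, efficiency gives the braid outcome. In (B1), $j$ and $k$ vote for different rotations, so $i$ decides. The agent endowed with $o_i$ keeps it, and then $i$ keeps his endowment. In (B2), $j$ and $k$ elect the rotation that gives both their favorites.

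In (B3), suppose first that the rotation giving $o_i$ to $j$ wins. Then $j$ keeps $o_i$. Agent $i$ keeps $o_k$ if he prefers it to $o_j$, and otherwise exchanges with $k$ by efficiency. If the other rotation wins, $i$ has voted for it and prefers $o_j$ to $o_k$. Then $j$ and $k$ form a cycle and exchange endowments, while $i$ keeps $o_j$. All these outcomes agree with the braid.

\medskip
(\textbf{Strategy-proofness}) Fix $k$ and the reports of $i$ and $j$. Let $V$ be the set of objects that $k$ can get with nonflexible reports. Since a flexible agent gets a top object, it suffices to prove two statements.
\begin{itemize}
\item[(S1)] A nonflexible $k$ cannot gain by a nonflexible report.
\item[(S2)] Every object that $k$ gets with a flexible report belongs to $V$.
\end{itemize}
By efficiency, $o\in V$ whenever some allocation gives $o$ to $k$ and top objects to $i$ and $j$, because $k$ can report $o$ as his unique top object.

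If $i$ or $j$ is flexible, (S1) is immediate from cases 2--4. A flexible report by $k$ then leads to case 2, so (S2) holds too. Assume from now on that neither $i$ nor $j$ is flexible. Let $V^\pi$ be the set of objects that $k$ can get under $F^\pi$. For a given $\pi$, label the agents so that
\[
\pi(k)=o_i,\qquad \pi(i)=o_j,\qquad \pi(j)=o_k .
\]

\textit{Suppose that $i$ and $j$ both vote for $\pi$.} Then $V=V^\pi$ and (S1) holds. We have $o_j\succsim_i o_k$ and $o_k\succsim_j o_i$, so $\tp(i)\subseteq\{o_i,o_j\}$ and $\tp(j)\subseteq\{o_j,o_k\}$. Consider the object that $k$ gets with a flexible report.
\begin{itemize}
\item The object $o_i$ is in $V$ by individual rationality.
\item If $k$ gets $o_j$, then $\tp(i)\ne\{o_j\}$, as otherwise $\pi$ would be a Pareto improvement. So $o_i\in\tp(i)$, and Claim~\ref{claim:offer} gives $o_j\in V$.
\item If $k$ gets $o_k$, we are in case 4. If $i$ and $j$ both get top objects, then $o_k\in V$. Otherwise both have the unique top object $o_j$, agent $i$ gets it, and $j$ gets $o_i$. Hence $o_i\sim_j o_k$. When $k$ reports $o_k$ as his unique top object under $F^\pi$, agent $i$ keeps $o_j$, and efficiency gives $o_k$ to $k$. So $o_k\in V$.
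\end{itemize}

\textit{Suppose that $i$ and $j$ vote differently.} Then $k$ chooses the rotation. So $o_i,o_j\in V$, and a truthful $k$ does at least as well as with either of them. For (S1), it suffices to show that whether $o_k\in V^\pi$ does not depend on $\pi$. There are two possibilities, each symmetric in $i$ and $j$.
\begin{itemize}
\item Let $o_j\succsim_i o_k$ and $o_i\succsim_j o_k$. Let $k$ report $o_k\succ o_i\succ o_j$ under $F^\pi$, and suppose he does not get $o_k$. Then he gets $o_i$. If $j$ holds $o_k$, an exchange between $j$ and $k$ is a Pareto improvement. If $i$ holds $o_k$, individual rationality gives $o_k\sim_i o_j$. As $i$ is not flexible, he prefers $o_i$, and an exchange between $i$ and $k$ is a Pareto improvement. So $o_k\in V^\pi$ for both rotations, and (S2) is trivial.
\item Let $o_k\succsim_i o_j$ and $o_k\succsim_j o_i$, so that $\tp(i)\subseteq\{o_i,o_k\}$ and $\tp(j)\subseteq\{o_j,o_k\}$. If neither agent has the unique top object $o_k$, efficiency gives $o_k\in V^\pi$. If $j$ does, he keeps it. If only $i$ does, he gets it by Claim~\ref{claim:offer} with $l=i$ and $m=j$. So $o_k\in V^\pi$ if and only if neither has the unique top object $o_k$. If a flexible $k$ gets $o_k$, he is indifferent among all objects, and efficiency implies this condition. This proves (S2).
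\end{itemize}

\medskip
(\textbf{Weak group strategy-proofness}) By efficiency, the three agents cannot all gain. Suppose that $i$ and $j$ both gain, with $k$ truthful. We now drop the labeling above and list allocations in the order $(i,j,k)$. The gain cannot be an exchange between $i$ and $j$. So, possibly after exchanging their names, the outcome changes from $(y,z,x)$ to $(x,y,z)$, where $x\succ_i y$ and $y\succ_j z$.

Efficiency of the truthful outcome gives $y\succ_i z$ and $\tp(k)=\{x\}$. Thus nobody is truly flexible, and the truthful outcome is that of $F^\pi$ for the majority rotation $\pi$. Individual rationality gives $\pi(i)\ne x$ and $\pi(j)\ne y$, which leaves three possibilities.
\begin{itemize}
\item If $\pi=(y,x,z)$, then $y\succ_j z\succsim_j x$. By Claim~\ref{claim:offer}, $i$ gets $x$ at the truthful profile, a contradiction.
\item If $\pi=(z,x,y)$, again $y\succ_j z\succsim_j x$. The other rotation is either $(x,y,z)$, which $i$ and $j$ strictly prefer to $\pi$, or $(y,z,x)$, which $i$ and $k$ strictly prefer to $\pi$. So $\pi$ loses the vote, a contradiction.
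\item If $\pi=(y,z,x)$, the other rotation cannot be $(x,y,z)$, which $i$ and $j$ strictly prefer. So it is $(z,x,y)$, and $(x,y,z)=(o_i,o_j,o_k)$.
\end{itemize}

It remains to show that $G$ never selects $(o_i,o_j,o_k)$ at a reported profile with $\tp(k)=\{o_i\}$. Suppose it does. A flexible agent who gets the object he brokers is indifferent among all objects. So if $i$ is flexible, an exchange between $i$ and $k$ is a Pareto improvement. If only $j$ is flexible, case 4 gives $o_i$ to $k$.

Thus nobody is flexible. The winning rotation $\pi'$ does not give $o_i$ to $k$, since he would keep it. So $\pi'(j)=o_i$ and $\pi'(k)=o_j$. Agent $k$ votes against $\pi'$, so $j$ votes for it. Together with individual rationality, this gives $o_j\succsim_j o_i\succsim_j o_k$. Hence $o_j\in\tp(j)\subseteq\{o_i,o_j\}$, and Claim~\ref{claim:offer} gives $o_i$ to $k$, a contradiction. \qed

\section{Proofs of Theorems~\ref{thm:all} and~\ref{thm:classwise}}

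Theorem~\ref{thm:all} follows from Lemma~\ref{lem:PU} and Proposition~\ref{prop:main}. That proposition also gives the ``if'' part of Theorem~\ref{thm:classwise}. The last sentence of Theorem~\ref{thm:classwise} follows from the first and Lemma~\ref{lem:PU}, since a classwise group strategy-proof rule is group strategy-proof on strict profiles. It remains to prove the ``only if'' part.

\medskip
(\textbf{Reduction to three agents}) Suppose that a reachable $\nu$ has three brokers and that an efficient, classwise group strategy-proof extension exists. Give each agent $i$ matched in $\nu$ a fixed strict preference with $\nu(i)$ first. Let the three brokers rank the objects of $\nu$ last, in a fixed strict order. Efficiency then forces the outcome to contain $\nu$. At strict profiles of this kind, the trading cycles algorithm can make the trades leading to $\nu$ and then applies the braid.

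We thus obtain an efficient and classwise group strategy-proof extension $F$ of the braid. Let agents $1,2,3$ broker $a,b,c$, respectively. Consider the following preferences.
\[
\begin{array}{cc}
U_1&W_1\\\hline
a&b,c\\
b,c&a\\
&
\end{array}
\qquad\qquad
\begin{array}{cc}
P_2&P_3\\\hline
b&b\\
a&c\\
c&a
\end{array}
\qquad\qquad
\begin{array}{cc}
Q_2&Q_3\\\hline
c&c\\
b&a\\
a&b
\end{array}
\]
Exchanging 2 with 3 and $b$ with $c$ preserves the braid, $U_1$ and $W_1$, and exchanges $(P_2,P_3)$ with $(Q_2,Q_3)$.

\medskip
(\textbf{Two outcomes are forced}) Against $(P_2,P_3)$, the braid gives $c$ to agent 1 for every strict report, by (B1)--(B3). By strategy-proofness, he gets $c$ with every weak report too. Indeed, if some report gave him another object, a strict type ranking that object first would manipulate.

At $(U_1,P_2,P_3)$, agent 3 could report $c$ as his unique top object and obtain it by efficiency. So he truthfully gets $b$ or $c$, and the outcome is $(c,a,b)$. If the outcome at $(W_1,P_2,P_3)$ were $(c,b,a)$, then $\{1,2\}$ would manipulate at $(U_1,P_2,P_3)$ by having agent 1 report $W_1$. Agent 1 would be unaffected and would report his class $\{b,c\}$ truthfully, which Definition~\ref{def:classwise} excludes. Therefore, using the symmetry for the second equality,
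\begin{equation}\label{eq:forced}
F(W_1,P_2,P_3)=(c,a,b),\qquad F(W_1,Q_2,Q_3)=(b,c,a).
\end{equation}

(\textbf{The contradiction}) Against any strict reports, agent 1 gets $b$ or $c$ by reporting $b\succ c\succ a$, since the braid is individually rational with respect to a rotation. By strategy-proofness, he also gets $b$ or $c$ with $W_1$.

At the symmetric profile $(W_1,Q_2,P_3)$, one of agents 2 and 3 gets $b$ or $c$. By symmetry, assume it is agent 3. Let him report $c\succ b\succ a$ instead. By strategy-proofness he still gets $b$ or $c$. Agent 1 gets the other of the two and is indifferent between them, so efficiency gives $c$ to agent 3. Hence agent 3 can obtain $c$ against $(W_1,Q_2)$. But by \eqref{eq:forced} he gets $a$ at $(W_1,Q_2,Q_3)$, where $c$ is his favorite. This contradicts strategy-proofness. \qed

\section{Proofs of Propositions~\ref{prop:school} and~\ref{prop:matroid}}

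\begin{proof}[Proof of Proposition~\ref{prop:school}]
We may assume that $q_c\le|I|$. Create an object for each seat and an object $\emptyset_i$ for each student $i$. Student $i$ ranks seats as he ranks their schools, ranks $\emptyset_i$ as his outside option, and ranks all $\emptyset_j$ with $j\ne i$ strictly last. Each free seat is owned by the unmatched student of highest priority at its school. The object $\emptyset_i$ is owned by $i$ while he is unmatched, and afterwards by the unmatched student of lowest index.

This is a control structure without brokers, so Proposition~\ref{prop:main} applies. Since $i$ owns $\emptyset_i$, the outcome is individually rational and nobody receives another student's outside option. Efficiency and classwise group strategy-proofness carry over to the school model.

If preferences over schools and the outside option are strict, every fixed class is either the set of seats of one school or a single outside option. For the set $E$ of seats of a school, $N_s(E)$ is then the set of its free seats. So students point as in school choice TTC. Cycles of owners persist, so the cycles of each round of that algorithm can be cleared one by one, and the outcomes agree.

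Let $i$ be among the $q_c$ students of highest priority at $c$. While $i$ is unmatched, each trade that uses a seat of $c$ uses exactly one and matches its owner, who has higher priority than $i$. So at most $q_c-1$ seats are used before $i$ trades. A seat of $c$ is therefore free when he makes his final claim.

Finally, $\lambda$ is identically zero, there are at most $|I|$ steps, and each test of whether $x\in N_s(E)$ is a bipartite matching problem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matroid}]
Lemma~\ref{lem:pivot} was proved for an arbitrary matroid, and Appendix~\ref{app:order} does not involve feasibility. For a braid-free structure, the arguments in Appendix~\ref{app:main} for efficiency, ownership, independence and incentives use only these results and two further facts. First, the classes at a terminal state can be respected by a feasible allocation. Second, if a feasible allocation respects the classes fixed at a state, then the object it gives to any unmatched agent is attainable there. The first holds because $\B_s$ is nonempty. The second holds because every independent set extends to a base.
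\end{proof}

\end{document}
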